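\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{leftmargin=*,label=\roman*)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{koro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{beis}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\He}{\mathcal H}
\newcommand{\cD}{\mathcal D}
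\newcommand{\cT}{\mathcal T}
\newcommand{\sV}{\mathscr V}
\newcommand{\sC}{\mathscr C}
\newcommand{\sM}{\mathscr M}
\newcommand{\sJ}{\mathscr J}
\newcommand{\mer}{\mathsf m}
\newcommand{\spl}{\mathsf s}

\begin{document}
\title[Coideals of type AIII over arbitrary rings]{Diagrammatics for quantum coideals of type AIII over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the module category obtained by restricting tensor products of exterior powers from quantum $\gl_{a+b}$ to the coideal subalgebra which quantizes $\gl_a\times\gl_b$. The presentation holds for all $a,b$, over every commutative ring, and for all values of $q$ and of the two coideal parameters. We prove both halves of Schur--Weyl duality with the type $B$ Hecke algebra in the same generality, with explicit generators for the annihilator of tensor space. As an application, the Temperley--Lieb calculus for the smallest coideal is valid over every ring, and we decide when its type $B$ Jones--Wenzl projectors exist.
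\end{abstract}
\maketitle

\section{Introduction}

To compute in a category of representations one needs generators for its intertwiners and all relations between them. For $U_q(\mathfrak{sl}_2)$ these are given by the Temperley--Lieb category, and for $U_q(\gl_N)$ by webs \cite{CKM}. Both answers survive specialization to roots of unity and to positive characteristic \cite{Br}. A quantum symmetric pair \cite{Le} leads to the same question for a module category: which new intertwiners appear on restriction to the coideal subalgebra, and which relations do they satisfy? We answer it for the pairs $(\gl_{a+b},\gl_a\times\gl_b)$ of type AIII, with no assumption on the ground ring or the parameters.

Stroppel and Wojciechowski \cite[Theorem 4.11]{SW} treated the smallest case $a=b=1$ over $\CC(q)$, for the coideal whose $K$-matrix has eigenvalues $(u,v)=(1,-1)$. For the same field and parameters, L.~Wang \cite[Theorem 3]{Wa} recently obtained a presentation by webs in all quasi-split cases $|a-b|\le1$. Both results concern semisimple categories and start from the dualities of \cite{BW1,ES}. Generic Schur--Weyl duality is also known for unequal parameters \cite{BWW} and for all $a,b$ \cite{ShW}. After specialization, the quasi-split Schur algebras reduce to type $A$ as long as the relevant elements $u-q^{2i}v$ are invertible \cite{LNX}. Exceptional parameters in rank one were studied in \cite{NRG}. For distinguished parameters, Bao and Song \cite{BS} proved base change and the existence of good filtrations for quantized coordinate rings of symmetric spaces.

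\subsection*{Overview and results}
Let $k$ be any commutative ring, $q\in k^\times$ and $u,v\in k$, and let $a\ge b\ge1$. In Section~\ref{coideal} we define the divided power form $U'_k$ of the coideal. Our main result, Theorem~\ref{main}, presents its module category by webs with a dot on the leftmost strand. The dots slide through vertices and satisfy a quadratic relation. The only further relation is that their characteristic polynomial on a strand of thickness $m$ is divisible by
\begin{equation}\label{fm}
f_m(z)=\prod_{s=0}^{m-b-1}(z-q^{2s}u)\prod_{s=0}^{m-a-1}(z-q^{2s}v).
\end{equation}
On thin strands this becomes Theorem~\ref{duality}: the images of $U'_k$ and of the type $B$ Hecke algebra on tensor space are each other's centralizers, and the divisibility conditions generate the annihilator in the Hecke algebra. Compared with \cite{SW,Wa}, we thus allow all non-quasi-split pairs of this type, all parameters, roots of unity and every characteristic.

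The two theorems are stated in Sections~\ref{hecke} and~\ref{webs}. A grading reduces the presentation to the case of a field with $u=v=0$, which we settle in Section~\ref{nil}. Section~\ref{small} returns to the smallest coideal.

At $q=1$ and $u=v=0$ the $K$-matrix is a matrix of square zero. The surjectivity of the Hecke algebra is then Vust's theorem, which Donkin \cite{Do1} proved in all characteristics, and our relations are analogues of the equations in \cite{St}. The idea of deducing a duality from its nilpotent degeneration is due to Brundan and Kleshchev \cite{BK}. Our construction of bases from highest weight vectors follows \cite{AST}.

\section{Divided powers and multiplicities for the coideal}\label{coideal}

Fix $a\ge b\ge1$ and put $N=a+b$. Let $\A=\Z[q^{\pm1},u,v]$, with field of fractions $\K$. Throughout, $k$ is a commutative $\A$-algebra and $[m]=(q^m-q^{-m})/(q-q^{-1})$.

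Let $U=U_q(\gl_N)$ over $\K$, with generators $E_i,F_i,D_i^{\pm1}$ and $K_i=D_iD_{i+1}^{-1}$. The $D_i$ are group-like and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
On the standard representation $V$, with basis $x_1,\dots,x_N$, the elements $E_i,F_i$ act as the matrix units $\mathsf e_{i,i+1},\mathsf e_{i+1,i}$. We use the braiding $c$ for which $H=c_{V,V}$ is
\[
H(x_i\otimes x_j)=\begin{cases}x_j\otimes x_i&i<j,\\ q^{-1}x_i\otimes x_i&i=j,\\ x_j\otimes x_i+(q^{-1}-q)x_i\otimes x_j&i>j.\end{cases}
\]
Put $y_r=\sum_{w\in S_r}(-q)^{\ell(w)}H_w$ and $\Lambda^r=y_rV^{\otimes r}$. Let $\cT$ be the class of tensor products of the $\Lambda^r$ and their duals. Each $T\in\cT$ has a standard $\A$-lattice. Its specialization $T_k$ is a module over Lusztig's modified form $U_k$. We drop the subscript when $k$ is clear.

If $k$ is a field, these modules are tilting. We use two standard consequences, see \cite[\S3.3 and Appendix]{Do2}. Let $P_\lambda(T)$ be the space of vectors of weight $\lambda$ killed by all $E_i^{(m)}$, $m\ge1$.
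\begin{enumerate}[label=(T\arabic*)]
\item The dimension of $P_\lambda(T)$ is the coefficient $(T:\lambda)$ of the Weyl character of $\lambda$ in the character of $T$. It is zero for non-dominant $\lambda$.
\item If $S\in\cT$ has highest weight $\lambda$, then evaluation at its highest weight vector maps $\Hom_{U_k}(S,T)$ onto $P_\lambda(T)$.
\end{enumerate}

Write $i'=N+1-i$. Let $\sigma$ be the permutation which swaps $i$ and $i'$ for $i\le b$ and fixes $b+1,\dots,a$. A node $j$ of the Dynkin diagram is \emph{black} if $b<j<a$, and \emph{white} otherwise. Let $T_\bullet=T''_{w_\bullet,1}$ be Lusztig's symmetry \cite{Lu} for the longest element of the black subdiagram. For white $i$, let $\tilde E_i$ be the multiple of $T_\bullet(E_{N-i})K_i^{-1}$ by an element of $\pm q^{\Z}$ which acts on $V$ as $\mathsf e_{\sigma(i+1),\sigma(i)}$.

\begin{defi}
The \emph{type AIII coideal} $U'\subset U$ is generated by $E_j,F_j$ for black $j$, by $(D_iD_{i'})^{\pm1}$ for $i\le b$, by $D_i^{\pm1}$ for $b<i\le a$, and by
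\begin{align*}
&B_i=\tilde E_i+F_i&&\text{for $i<b$ or $i>a$},\\
&B_b=\tilde E_b+uF_b,\quad B_a=\tilde E_a-vF_a&&\text{if }a>b,\\
&B_b=q^{-1}E_bK_b^{-1}-uvF_b+\tfrac{u+v}{q^{-1}-q}K_b^{-1}&&\text{if }a=b.
\end{align*}
\end{defi}

These are Letzter's generators, rescaled and with the two parameters expressed through $u,v$. In particular $\Delta(U')\subset U'\otimes U$, see \cite[Proposition 5.2]{Ko}. For $(u,v)=(1,-1)$ and $a-b\le1$, the $B_i$ are those of \cite{SW,Wa}.

For a weight $\lambda\in\Z^N$, let $\bar\lambda$ be its class modulo $(1-\sigma)\Z^N$. Let $1_{\bar\lambda}$ be the projection onto the weight spaces in this class. The next definition is modelled on \cite{BW2}.

\begin{defi}
In the algebra of operators on $\cT$ generated by $U'$ and the $1_{\bar\lambda}$, let $U'_\A$ consist of the elements which preserve all standard lattices. Put $U'_k=k\otimes_\A U'_\A$.
\end{defi}

For fixed $Z\in\cT$, an element of $U'_\A$ acts on $X\otimes Z$ as $\sum x_{ij}\otimes\mathsf e_{ij}$ with $x_{ij}$ independent of $X$. The $x_{ij}$ preserve all lattices, so they lie in $U'_\A$. Hence $f\otimes1_Z$ is $U'_k$-linear whenever $f$ is.

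\begin{defi}
For $j,l\in\Z$ and $m\ge0$ put
\[
\beta_l=\frac{uq^{-l}+vq^l}{q^{-1}-q},\qquad p_{j,m}(z)=\frac1{[m]!}\prod_{t=0}^{m-1}(z-\beta_{j+2t}).
\]
The \emph{divided powers} are the $1_{\bar\lambda}$, the $E_j^{(m)},F_j^{(m)}$ for black $j$, the $B_i^m/[m]!$ for white $i\ne N/2$ and, if $a=b$, the $p_{j,m}(B_b)1_{\bar\lambda}$ with $j\equiv\lambda_b+\lambda_{b+1}\bmod2$.
\end{defi}

The last family is a two-parameter variant of the $\imath$divided powers of \cite{BW1,BeW}.

\begin{lemm}\label{integral}
The divided powers belong to $U'_\A$.
\end{lemm}
\begin{proof}
For white $i\ne N/2$, the element $T_\bullet(E_{N-i})$ does not involve $E_i$. Thus $\tilde E_iF_i=q^2F_i\tilde E_i$, and the claim follows from the $q$-binomial theorem.

Let $a=b$ and $B=B_b$. Over the copy of $U_q(\mathfrak{sl}_2)$ at the node $b$, each standard lattice is a direct sum of tensor powers of the two-dimensional one. So we may take $N=2$, and must show that $p_{j,m}(B)$ preserves $V_\A^{\otimes n}$ for $j\equiv n\bmod 2$. For $n=0$ and $j=-2d$ it acts by
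\[
p_{j,m}(\beta_0)=\genfrac[]{0pt}{}{d}{m}\prod_{t=0}^{m-1}(uq^{d-t}-vq^{t-d})\in\A .
\]
Put $D=\left(\begin{smallmatrix}q^{-1}&0\\0&q\end{smallmatrix}\right)$ and $C_r=\left(\begin{smallmatrix}uq^{-r}&1\\-uv&-vq^r\end{smallmatrix}\right)$. On $X\otimes V$ we have
\[
\Delta(B)-\beta_{r-1}=(B-\beta_r)\otimes D+1\otimes C_r .
\]
Moreover $D^mC_{r+2}+[m]C_rD=[m+1]C_{r+2}$ and $C_rC_{r+2}=(\beta_{r+2}-\beta_r)C_rD$. Induction on $m\ge1$ gives
\begin{equation}\label{coprod}
p_{j,m}(\Delta B)=p_{j+1,m}(B)\otimes D^m+p_{j+1,m-1}(B)\otimes C_{j+2m-1}.
\end{equation}
The claim follows by induction on $n$.
\end{proof}

The dominant weights with $\bar\lambda=0$ are the $\hat\alpha=(\alpha_1,\dots,\alpha_b,0,\dots,0,-\alpha_b,\dots,-\alpha_1)$, where $\alpha$ is a partition with at most $b$ rows. For $X,Y\in\cT$ put
\begin{equation}\label{dXY}
d(X,Y)=\sum_\alpha(Y\otimes X^*:\hat\alpha)=\dim\Hom_{GL_a\times GL_b}(X_\CC,Y_\CC),
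\end{equation}
where $q=1$ on the right. The equality is the Cartan--Helgason theorem \cite[\S12.3]{GW}: the irreducible $GL_N$-modules with a non-zero $GL_a\times GL_b$-fixed vector are those of highest weight $\hat\alpha$, and that vector is unique up to a scalar.

\begin{prop}[Upper bound]\label{upper}
Let $k$ be a field. The linear maps $X_k\to Y_k$ which commute with the divided powers form a space of dimension at most $d(X,Y)$.
\end{prop}
\begin{proof}
The \emph{height} $\hgt\lambda=\sum_{i\le b}(b+1-i)(\lambda_i-\lambda_{i'})$ is positive on white simple roots and zero on black ones. It grades all spaces of linear maps. For a subspace $S$, let $\gr S$ be the span of the top height components of its elements. Then $\dim\gr S=\dim S$.

Let $\cD\subset\End_k(X\oplus Y)$ be the algebra generated by the divided powers. The algebra $\gr\cD$ contains the $1_{\bar\lambda}$ and the black $E_j^{(m)},F_j^{(m)}$, hence the braid operators $T_\bullet^{\pm1}$. For white $i$ it contains $\tilde E_i^m/[m]!$. Conjugating by $T_\bullet$, we find monomials $t_i$ in the $D_j^{\pm1}$ with
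\begin{equation}\label{grD}
E_i^{(m)}t_i^m\in\gr\cD\qquad\text{for all $i$ and $m$.}
\end{equation}

Let $f$ commute with $\cD$, and let $f_\lambda$ be the part of weight $\lambda$ of its top component. Then $f_\lambda$ commutes with the $1_{\bar\mu}$ and with the elements \eqref{grD}. So $f_\lambda=0$ unless $\bar\lambda=0$, and $E_i^{(m)}f_\lambda=q^{mr_i}f_\lambda E_i^{(m)}$ with integers $r_i$ depending only on $i$ and $\lambda$. There is therefore a monomial $t$ in the $D_j^{\pm1}$, depending only on $\lambda$, such that $g=f_\lambda t$ satisfies
\[
E_i^{(m)}g=q^{m(\lambda_i-\lambda_{i+1})}gE_i^{(m)}\qquad\text{for all $i$ and $m$.}
\]
In the module $\Hom_k(X,Y)=Y\otimes X^*$ we have $E_i^{(m)}g=\sum_{r+s=m}q^{rs}(E_i^{(r)}K_i^s\cdot g)E_i^{(s)}$. By induction on $m$ we get $g\in P_\lambda(Y\otimes X^*)$. Now apply (T1).
\end{proof}

We pass from fields to rings by the following standard fact.

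\begin{lemm}\label{basechange}
Let $M'\to M\to M''$ be a complex of finite free $\A$-modules which is exact after base change to every field. Then it is exact after base change to every $k$.
\end{lemm}
\begin{proof}
Over a localization of $\A$ at a prime, split off isomorphisms from the two maps until both vanish modulo the maximal ideal. By hypothesis the remaining middle term is zero.
\end{proof}

\section{Hecke algebras of type \textit{B} and their quotients}\label{hecke}

\begin{defi}
The Hecke algebra $\He_n$ is the $k$-algebra generated by $s_0,H_1,\dots,H_{n-1}$, subject to the type $B$ braid relations and
\[
(H_i-q^{-1})(H_i+q)=0,\qquad(s_0-u)(s_0-v)=0.
\]
Put $L_1=s_0$ and $L_{i+1}=H_iL_iH_i$. Let $J_n$ be the two-sided ideal generated by the coefficients of the polynomials $y_mr_m(z)$ for $b<m\le\min(n,N+1)$, where $r_m(z)$ is the remainder of $\prod_{i=1}^m(z-L_i)$ on division by the polynomial $f_m(z)$ from \eqref{fm}.
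\end{defi}

Recall that $\He_n$ is free of rank $2^nn!$, that the $L_i$ commute, and that symmetric polynomials in $L_1,\dots,L_n$ are central. If $n>N$, then $y_{N+1}\in J_n$, because $\deg f_{N+1}=N+2$. Define the \emph{$K$-matrix} $\kappa\in\End(V)$ by
\[
\kappa x_i=\begin{cases}(u+v)x_i-uv\,x_{i'}&i\le b,\\ ux_i&b<i\le a,\\ x_{i'}&i>a.\end{cases}
\]
The following action is a renormalization of the one in \cite{ShW}.

\begin{lemm}\label{action}
There is a homomorphism $\Psi\colon\He_n/J_n\to\End_{U'_k}(V_k^{\otimes n})$ under which $s_0$ acts by $\kappa$ on the first factor and $H_i$ by $H$ on the factors $i,i+1$.
\end{lemm}
\begin{proof}
It suffices to work over $\K$. The only relation of $\He_n$ to check is the braid relation of length four on $V\otimes V$. Let $W(B_2)$ act on pairs $(i,j)$ by $\sigma$ and the flip. If $\sigma$ fixes both entries, then $s_0$ is scalar on the span of the orbit. Every other orbit contains a pair with $b<i\le j$ and $j>a$. There our formulas are those of a module induced from a character of a parabolic subalgebra of $\He_2$, in its standard basis.

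The generators of $U'$ commute with $\kappa$ on $V$, by inspection of their matrices. By the coideal property they commute with $\kappa\otimes1$.

Over $\K$ the algebra $\He_m$ is split semisimple, with simple modules labelled by bipartitions $(\lambda,\mu)$ of $m$ \cite{AK}. The polynomial $\prod(z-L_i)$ acts on such a module by a scalar polynomial. Its roots are $q^{2(r-s)}u$ for the boxes $(r,s)$ of $\lambda$ and $q^{2(r-s)}v$ for those of $\mu$. Specialize characters at $(q,u,v)=(1,1,-1)$. Classical Schur--Weyl duality shows that the constituents of $V^{\otimes m}$ have at most $a$ rows in $\lambda$ and at most $b$ rows in $\mu$. Moreover $y_m$ kills a constituent unless $\lambda$ and $\mu$ are columns. The lengths of these columns are at least $m-b$ and $m-a$. Hence $y_mr_m(z)$ acts by zero.
\end{proof}

\begin{theo}[Schur--Weyl duality]\label{duality}
The following hold for every $k$.
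\begin{enumerate}
\item The map $\Psi\colon\He_n/J_n\to\End_{U'_k}(V_k^{\otimes n})$ is an isomorphism. Both sides are free of rank $d(V^{\otimes n},V^{\otimes n})$.
\item The algebra $\End_{\He_n}(V_k^{\otimes n})$ is generated by the divided powers. In particular it is the image of $U'_k$.
\end{enumerate}
\end{theo}

Part i) is proved in Section~\ref{nil}. Quasi-split cases of ii) go back to \cite{BKLW}. Its proof uses quantum matrices, as in \cite[\S2]{LNX}.

\begin{proof}[Proof of ii)]
By Lemma~\ref{basechange} we may assume that $k$ is a field. Let $\mathcal S=\End_{\He_n}(V^{\otimes n})$, and let $\cD\subset\mathcal S$ be generated by the divided powers. Call a pair $(i,j)$ \emph{good} if $\hgt\mathsf e_{ij}\ge0$ and we do not have $i=j>a$. There are $a^2+b^2$ good pairs. Let $\Pi$ be the set of matrices over $\mathbb N_0$ with entry sum $n$ which are supported on good pairs. We show that $\dim\gr\mathcal S\le|\Pi|\le\dim\gr\cD$.

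The rational canonical form of $\kappa$ has $b$ blocks for $(z-u)(z-v)$ and $a-b$ blocks for $z-u$. So its centralizer $C$ has dimension $a^2+b^2$. By the proof of Proposition~\ref{upper}, $\gr C$ contains the $\mathsf e_{i,i+1}$, the black $\mathsf e_{j+1,j}$ and the $1_{\bar\lambda}$. Comparing dimensions gives
\[
\gr C=\{g\mid g_{ij}=0\text{ if }\hgt\mathsf e_{ij}<0,\ \ g_{ii}=g_{i'i'}\text{ if }i\le b\}.
\]
A non-zero $x\in\gr\mathcal S$ commutes with all $H_r$ and lies in $\gr C\otimes\End(V^{\otimes(n-1)})$. Choose a non-zero matrix entry $x_{\mathbf i,\mathbf j}$ with $\sum_ri_rj_r$ minimal. The equation $xH_r=H_rx$ says that exchanging the pairs $(i_r,j_r)$ and $(i_{r+1},j_{r+1})$ multiplies an entry by a unit, up to an entry with smaller sum. Hence all reorderings of our pairs give non-zero entries. Putting each pair first in turn, and using minimality again, shows that all pairs are good. Thus $x$ is determined by $|\Pi|$ fixed entries, one for each multiset of $n$ good pairs.

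For the second inequality we use monomial bases \cite{BLM,DP}. The $q$-Schur algebra has a basis $[P]$ indexed by the matrices over $\mathbb N_0$ with entry sum $n$. The element $[P]$ is supported on the weight space given by the column sums $\operatorname{co}P$. For each off-diagonal part $P^\circ$ there is a monomial $\mathfrak m_{P^\circ}$ in the $E_h^{(m)},F_h^{(m)}$ which equals the sum of all $[P]$ with this off-diagonal part, up to terms whose off-diagonal part is strictly smaller in a fixed partial order. It involves $F_h$ only if $P_{ij}\ne0$ for some $j\le h<i$.

For $P\in\Pi$ only black $F_h$ occur. By \eqref{grD}, $\gr\cD$ then contains $\mathfrak m_{P^\circ}t\,1_{\overline{\operatorname{co}P}}$ for some monomial $t$ in the $D_j^{\pm1}$. These elements are linearly independent, since $P\in\Pi$ is determined by $P^\circ$ and $\overline{\operatorname{co}P}$.
\end{proof}

\section{Presentations via dotted webs}\label{webs}

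\subsection{Webs for the quantum group}
Let $\sV$ be the $q$-Schur category over $k$. Its objects are compositions $X=(r_1,\dots,r_p)$, where zero parts are ignored. We write their tensor product as juxtaposition and put $|X|=\sum r_i$. Its morphisms are called \emph{webs}. We recall three facts from \cite[Theorems 1--4 and \S1]{Br}. Our splits are $q^{rs}$ times the splits there, and our braiding $c_{r,s}$ is $(-1)^{rs}$ times the negative crossing.
\begin{enumerate}[label=(W\arabic*)]
\item The category $\sV$ is braided, and is generated by merges $\mer\colon(r,s)\to(r+s)$ and splits $\spl\colon(r+s)\to(r,s)$. The space $\sV(X,Y)$ has a basis indexed by the matrices over $\mathbb N_0$ with column sums $X$ and row sums $Y$. A basis element splits the strands of $X$, permutes the pieces by a reduced braid, and merges them. One may use $c$ at all crossings, or $c^{-1}$ at all crossings.
\item There is a braided monoidal functor $\Phi$ to $U_k$-modules which sends $X$ to $\Lambda^X=\Lambda^{r_1}\otimes\dots\otimes\Lambda^{r_p}$. It sends $\spl$ to the inclusion and $\mer$ to $\sum_w(-q)^{\ell(w)}H_w$, summed over the shortest representatives of $S_{r+s}/(S_r\times S_s)$. Over a field it is full, and its kernel is the tensor ideal generated by the objects $(m)$ with $m>N$.
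\item The modified form of $U_q(\gl_p)$ maps onto the algebra of webs between compositions with $p$ parts. The divided powers of the Chevalley generators go to unit multiples of the \emph{ladders}, which split a piece off one strand and merge it into a neighbour.
\end{enumerate}
We also write $X$ for $\Lambda^X$. By (W1), every web $X_1X_2\to Y_1Y_2$ is a sum of webs
\begin{equation}\label{mackey}
(g_1\otimes g_2)(1_{Z_{11}}\otimes\chi\otimes1_{Z_{22}})(h_1\otimes h_2),
\end{equation}
where $h_i\colon X_i\to Z_{i1}Z_{i2}$ and $g_j\colon Z_{1j}Z_{2j}\to Y_j$. We may prescribe either $\chi=c_{Z_{12},Z_{21}}$ or $\chi=c_{Z_{21},Z_{12}}^{-1}$.

\subsection{Webs for the coideal}
We consider right module categories over $\sV$ generated by one object, pictured as a wall on the left and omitted from the notation. Suppose we are given \emph{dots} $\theta_r\colon(r)\to(r)$ for $r\ge1$. Put $\theta_\emptyset=1$, and define recursively
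\begin{equation}\label{theta}
L_{X,Z}=c_{Z,X}(\theta_Z\otimes1_X)c_{X,Z},\qquad\theta_{XZ}=(\theta_X\otimes1_Z)L_{X,Z}.
\end{equation}
Thus $L_{X,Z}$ takes the cable $Z$ to the wall and back, encircling $X$. The second formula does not depend on how an object is factored, because the braid relations give
\begin{align}
L_{X,ZZ'}&=(L_{X,Z}\otimes1)L_{XZ,Z'},\label{L1}\\
L_{XW,Z}&=(1_X\otimes c_{Z,W})(L_{X,Z}\otimes1_W)(1_X\otimes c_{W,Z}).\label{L2}
\end{align}
For $0\le i\le m$ let $e_{m,i}=\mer(\theta_i\otimes1_{m-i})\spl$, an endomorphism of $(m)$. The \emph{characteristic polynomial} on this strand is $\pi_m(z)=\sum_i(-1)^ie_{m,i}z^{m-i}$.

\begin{defi}
Let $\sM$ be the $k$-linear right module category over $\sV$ generated by one object and dots $\theta_r$, subject to the following relations for $r,s,m\ge1$:
\begin{enumerate}
\item sliding: $\mer\,\theta_{(r,s)}=\theta_{r+s}\,\mer$ and $\theta_{(r,s)}\,\spl=\spl\,\theta_{r+s}$;
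\item quadratic relation: $\pi_m(u)\pi_m(v)=0$;
\item divisibility: the remainder of $\pi_m(z)$ on division by $f_m(z)$ is zero.
\end{enumerate}
Let $\sC$ be the module category defined by i) and ii) only. It does not depend on $a,b$.
\end{defi}

\begin{rema}
For $m>N$ we have $\deg f_m>m$, so iii) says that $(m)$ is a zero object. Hence $\sM$ has finitely many generators and relations over the web category of $\gl_N$. Formula \eqref{theta} is that of a cylinder twist \cite{tDH}. The category $\sC$ is a level two version of the cyclotomic web categories of \cite{SoW,SSW}, in which the dots need not be invertible.
\end{rema}

\begin{lemm}\label{natural}
In $\sC$ we have $g\theta_X=\theta_Yg$ for every web $g\colon X\to Y$. The morphism $L_{X,Z}$ is natural in $Z$ with respect to webs, and in $X$ with respect to all morphisms of $\sC$.
\end{lemm}
\begin{proof}
Write $\theta_{XYW}=(\theta_X\otimes1)(L_{X,Y}\otimes1)L_{XY,W}$. A merge or split with source $Y$ passes through each factor, by sliding and the naturality of $c$. This proves the first claim, and with it the naturality of $L$ for webs. The first claim for the web $c_{Z,X}$ says that $L_{X,Z}$ commutes with $\theta_X\otimes1$. By \eqref{L2} it then commutes with a dot on the first strand of $X$.
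\end{proof}

Let $\mathcal M$ be the category with objects $\Lambda^X_k$ and all $U'_k$-linear maps. It is a right module category over $\sV$ via $\Phi$.

\begin{lemm}\label{functor}
There is a functor of module categories $\Phi'\colon\sM\to\mathcal M$ sending $\theta_r$ to the restriction of $L_1\cdots L_r$ to $\Lambda^r$. It sends $\pi_m(z)$ to the restriction of $\prod_{i=1}^m(z-L_i)$.
\end{lemm}
\begin{proof}
By the naturality of $c$, the image of $\theta_X$ is the restriction of the central element $L_1\cdots L_{|X|}$. This gives the sliding relations. On $\Lambda^m$ the element $H_{w^{-1}}$ acts by $(-q)^{\ell(w)}$. So $e_{m,i}$ acts by
\[
\sum_wH_wL_1\cdots L_iH_{w^{-1}}=\sum_wL_{w(1)}\cdots L_{w(i)},
\]
with $w$ as in (W2). This is the $i$-th elementary symmetric polynomial. The remaining relations follow from Lemma~\ref{action}.
\end{proof}

\begin{theo}[Presentation]\label{main}
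For all $a\ge b\ge1$, every commutative ring $k$, and all $q\in k^\times$ and $u,v\in k$, the functor $\Phi'\colon\sM\to\mathcal M$ is an equivalence of module categories. The $k$-module $\mathcal M(X,Y)$ is free of rank $d(X,Y)$. It consists of all linear maps which commute with the divided powers.
\end{theo}

Every object of $\cT$ becomes isomorphic to some $\Lambda^X$ after tensoring on the right with a power of the invertible module $\Lambda^N$. So the theorem also describes the intertwiners between mixed tensors.

\subsection{Reduction to $u=v=0$}
Give $u,v$ degree $1$. Give $x_i$ degree $1$ if $i\le b$, and degree $0$ otherwise. Then $\kappa$ has degree $1$ and webs have degree $0$. With $\deg\theta_r=r$ and $\deg s_0=1$, all our relations are homogeneous, and $\Phi'$ and $\Psi$ preserve degrees. The next lemma therefore applies to $\sM(X,Y)$ and to $\He_n/J_n$, formed over $\A$.

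\begin{lemm}\label{reduction}
Let $M$ be a non-negatively graded $\A$-module whose components are finitely generated over $\Z[q^{\pm1}]$. Let $\varphi\colon M\to\Hom_{\A}(X_\A,Y_\A)$ be a degree-preserving homomorphism with $U'_\A$-linear values. Suppose that $\varphi_k\colon k\otimes_\A M\to\Hom_k(X_k,Y_k)$ is injective of rank $d(X,Y)$ for every field $k$ in which $u=v=0$.

Then $M$ is free of rank $d(X,Y)$, and $\varphi_k$ is injective for every $k$. Its image is $\Hom_{U'_k}(X_k,Y_k)$, and equals the space of maps commuting with the divided powers.
\end{lemm}
\begin{proof}
Localize at a prime of $\Z[q^{\pm1}]$, and let $k$ be its residue field, with $u=v=0$. Lift a homogeneous basis of $k\otimes_\A M$ to $M$. By the graded Nakayama lemma the lifts generate $M$, and their images are part of a basis of $\Hom_\A(X_\A,Y_\A)$. As the prime was arbitrary, $\varphi$ is injective with projective cokernel. Hence it splits and $M$ is projective of rank $d(X,Y)$. Finitely generated projective $\A$-modules are free \cite{Sw}.

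The image of $\varphi_k$ consists of $U'_k$-linear maps, and these commute with the divided powers by Lemma~\ref{integral}. Over a field the three spaces agree by Proposition~\ref{upper}. As $\A$ is noetherian, commuting with all divided powers amounts to commuting with finitely many of them. Apply Lemma~\ref{basechange} to $\varphi$ followed by these commutators.
\end{proof}

\section{Closing strands in the nilpotent case}\label{nil}

In this section $k$ is a field and $u=v=0$. The quadratic relation reads $\theta_r^2=0$. We have $\sM=\sC/\sJ$, where the ideal $\sJ$ is generated by the $e_{m,i}$ with $i>\min(b,N-m)$. Ideals are understood to be closed under tensoring on the right.

\subsection{Fullness}
For a linear map $F\colon XZ\to YZ$, let $\tr_ZF=(1\otimes\ev_Z)(F\otimes1_{Z^*})(1\otimes\coev_Z)$ be its right partial quantum trace. This operation preserves degrees and $U'_k$-linearity. For a web $F$ put
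\[
\Xi_Z(F)=\tr_Z(FL'_{X,Z}),\qquad L'_{X,Z}=c_{X,Z}^{-1}(\theta_Z\otimes1)c_{X,Z}=(c_{Z,X}c_{X,Z})^{-1}L_{X,Z}.
\]
For a $U_k$-linear map $F\colon XZ\to YZ'$, we view $(1_Y\otimes\ev_{Z'})(F\otimes1)c^{-1}_{X,Z\otimes Z'^*}$ as a map $\tilde F\colon Z\otimes Z'^*\to Y\otimes X^*$. This defines a bijection
\begin{equation}\label{bend}
\Hom_{U_k}(XZ,YZ')\cong\Hom_{U_k}(Z\otimes Z'^*,Y\otimes X^*),
\end{equation}
natural in $Z$ and $Z'$. Sliding the coevaluation past $X$ gives
\[
\Xi_Z(F)=\tilde F(\theta_Z),\qquad\text{where }\theta_Z\in\End_k(Z)=Z\otimes Z^*.
\]
Call $F\colon XZ\to YZ$ \emph{degenerate} if $F=(1_Y\otimes g)(F_1\otimes1_W)(1_X\otimes h)$ for webs $h\colon Z\to Z_1W$, $F_1\colon XZ_1\to YZ_2$ and $g\colon Z_2W\to Z$, with $W\ne\emptyset$. In that case
\begin{equation}\label{degenerate}
\tilde F=\tilde F_1(1\otimes\ev_W\otimes1)(h\otimes g^*).
\end{equation}

\begin{lemm}\label{closing}
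If $F$ is degenerate, then $\Xi_Z(F)=0$. For every web $F$, the map $\Xi_Z(F)$ is a sum of maps $g(\theta_Z\otimes1)h$ with webs $g,h$.
\end{lemm}
\begin{proof}
The vector $\theta_Z$ has degree $|Z|$, while the degrees in $Z_1\otimes Z_2^*$ are at most $|Z_1|<|Z|$. So \eqref{degenerate} kills $\theta_Z$.

Now decompose $F$ as in \eqref{mackey}. Terms with $Z_{22}\ne\emptyset$ are degenerate. In the others, slide $h_2$ and $g_2$ through the crossing to obtain $(g\otimes1_Z)(1_W\otimes c_{Z,Z})(h\otimes1_Z)$. Since $(1\otimes c_{Z,Z})L'_{WZ,Z}=(L'_{W,Z}\otimes1)(1\otimes c_{Z,Z})$, the value of $\Xi_Z$ on this term is $gL'_{W,Z}(1_W\otimes\tr_Zc_{Z,Z})h$. By (W2), $\tr_Zc_{Z,Z}$ is a web.
\end{proof}

For a partition $\mu$, let $Z_\mu$ be the composition listing its parts in increasing order. If $\mu_1\le b$, then $Z_\mu\otimes Z_\mu^*$ has highest weight $\hat\alpha$, where $\alpha=\mu^t$ is the transpose.

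\begin{prop}[Fullness]\label{full}
The space $\mathcal M(X,Y)$ has dimension $d(X,Y)$. It is spanned by the $\Xi_{Z_\mu}(F)$ with $\mu_1\le b$ and $F$ a web. In particular $\Phi'$ is full.
\end{prop}
\begin{proof}
Let $V_+=\langle x_1,\dots,x_b\rangle$ and $V_-=\langle x_{a+1},\dots,x_N\rangle$. Let $Z=Z_\mu$ with $\mu_1\le b$, and $r=|\mu|$. For $j<r$, the operator $H_{r-1}\cdots H_1s_0$ maps $V_-^{\otimes(r-j)}\otimes V_+^{\otimes j}$ bijectively to $V_-^{\otimes(r-j-1)}\otimes V_+^{\otimes(j+1)}$. Its $r$-th power is $L_1\cdots L_r$, which therefore maps $V_-^{\otimes r}$ bijectively to $V_+^{\otimes r}$. It also commutes with the $1_{\bar\lambda}$. Hence $\theta_Z$ sends the lowest weight vector of $Z$ to a non-zero multiple of the highest one. In other words, $\theta_Z\in Z\otimes Z^*$ has a non-zero component of the highest weight $\hat\alpha$.

By (T2), \eqref{bend} and (W2), we can choose webs $F$ such that the weight $\hat\alpha$ components of the $\tilde F(\theta_Z)$ form a basis of $P_{\hat\alpha}(Y\otimes X^*)$. All other components have lower weight. As $\mu$ varies we obtain $d(X,Y)$ linearly independent morphisms, by (T1). They span by Proposition~\ref{upper}, and lie in the image of $\Phi'$ by Lemma~\ref{closing}.
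\end{proof}

\subsection{The stable range}
Let $X=(r_1,\dots,r_p)$, and let $\rho$ satisfy $0\le\rho_i\le r_i$. Let $\spl_\rho\colon X\to(\rho,X-\rho)$ be the web which splits each strand in two and collects the left pieces on the left by a reduced positive braid. Define $\mer_\rho$ in the opposite direction in the same way. The following is the nilpotent analogue of the basis theorems in \cite{SoW,SSW}.

\begin{prop}\label{stable}
The space $\sC(X,Y)$ has a basis consisting of the morphisms
\[
\mer_{\rho'}(\theta_{\rho'}g_1\otimes g_2)\spl_\rho,
\]
where $g_1$ and $g_2$ run through bases of $\sV(\rho,\rho')$ and $\sV(X-\rho,Y-\rho')$. If $b\ge|X|$, then $\sC(X,Y)\to\mathcal M(X,Y)$ is bijective.
\end{prop}
\begin{proof}
The span of the morphisms $g(\theta_Z\otimes1)h$ with webs $g,h$ is closed under composition. Indeed, by \eqref{mackey} and Lemma~\ref{natural} it suffices to consider
\[
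(\theta_{Z_{11}Z_{21}}\otimes1)(1\otimes c_{Z_{12},Z_{21}})(\theta_{Z_{11}Z_{12}}\otimes1).
\]
If $Z_{11}\ne\emptyset$, this contains the square of the dot on the first strand and vanishes. Otherwise it equals $\theta_{Z_{21}Z_{12}}c^{-1}_{Z_{21},Z_{12}}$. So these morphisms span $\sC$. By (W1), $h$ is a sum of webs $(h_1\otimes h_2)\spl_\rho$, and similarly for $g$. Thus the listed morphisms span $\sC(X,Y)$.

Classically $\Lambda^X(\CC^a\oplus\CC^b)=\bigoplus_\rho\Lambda^\rho\CC^a\otimes\Lambda^{X-\rho}\CC^b$. If $b\ge|X|$, then \eqref{dXY} and (W2) show that the list has $d(X,Y)$ members. Both claims now follow from Proposition~\ref{full}, since $\sC$ does not depend on $a,b$.
\end{proof}

In particular $e_{m,0},\dots,e_{m,m}$ form a basis of $\End_\sC((m))$.

\subsection{Partial traces preserve the relations}
Fix $n\ge1$. Proposition~\ref{stable} identifies $\sC$, on objects of size at most $2n$, with the category $\mathcal M$ for the pair $(2n,2n)$. \emph{From now on $\tr_Z$ and $\Xi_Z$ are formed for this auxiliary pair.} They take values in $\sC$, and all objects below have size at most $2n$. The letters $a,b,N$ keep their original meaning.

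Let $\sJ_0\subset\sJ$ be the ideal generated by the $e_{m,i}$ with $m+i>N$. We want to show that closing a dotted cable preserves $\sJ_0$. We first sort morphisms by the fate of their last strand.

\begin{lemm}\label{last}
Let $Z=(t)$. Every morphism $XZ\to(m)W$ in $\sC$ is a sum of morphisms of the forms on the left below. Every morphism $(m)W\to YZ$ is a sum of those on the right.
\begin{align*}
&\mathrm{(A)}&&G(1_X\otimes\spl),&&(1_Y\otimes\mer)G,\\
&\mathrm{(B)}&&(\phi\otimes1_W)(1_{m-t}\otimes c_{Z,W}^{-1})(h\otimes1_Z),&&(h\otimes1_Z)(1_{m-t}\otimes c_{W,Z}^{-1})(\phi\otimes1_W),\\
&\mathrm{(C)}&&(1_m\otimes g)L_{(m)W',Z}^j(h\otimes1_Z),&&(h\otimes1_Z)L_{(m)W',Z}^j(1_m\otimes g).
\end{align*}
Here $\spl$ and $\mer$ divide $Z$ into two non-empty strands, $G,\phi,h$ are morphisms of $\sC$, $g$ is a web between $W'Z$ and $W$, and $j\ge0$. Form \textup{(B)} occurs only if $m\ge t$.
\end{lemm}
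\begin{proof}
We prove the first statement. The second follows by reading all compositions in reverse order.

For a web $XZ\to(m)W$, use \eqref{mackey} with the inverse crossing. If $Z_{21}$ and $Z_{22}$ are both non-empty, then $h_2$ factors through a split, giving (A). If $Z_{21}=\emptyset$, we get (C) with $j=0$. If $Z_{22}=\emptyset$, slide $h_2$ and $g_2$ through the crossing. The resulting web $Z_{11}Z\to(m)$ factors through the merge of $Z_{11}$ into $(m-t)$, giving (B). In these decompositions all constituents are webs.

The span $S$ of the three forms is closed under precomposition with $h\otimes1_Z$ for $h$ in $\sC$. It is also closed under precomposition with $L_{X,Z}$. For (A) and (C) this follows from Lemma~\ref{natural}. For (B), formula \eqref{L2} turns the product into
\begin{equation}\label{BL}
(\phi L_{(m-t),Z}\otimes1_W)(1_{m-t}\otimes c_{W,Z})(h\otimes1_Z).
\end{equation}
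Decompose the web $c_{W,Z}\colon WZ\to(t)W$ as in the previous paragraph. Each term gives a morphism \eqref{BL} of the same form (A), (B) or (C).

By Proposition~\ref{stable} it remains to treat $g(\theta_{Z'}\otimes1)h$ with webs $g,h$. Decompose $h$ by \eqref{mackey} with the positive crossing. If $Z_{21}$ and $Z_{22}$ are both non-empty, we get (A). If $Z_{21}=\emptyset$, we get a web precomposed with some $h'\otimes1_Z$. If $Z_{22}=\emptyset$, slide $h_2$ through the crossing and the dots, and use
\[
(\theta_{Z_{11}Z}\otimes1)(1\otimes c_{Z_{12},Z})=(1\otimes c_{Z,Z_{12}}^{-1})L_{Z_{11}Z_{12},Z}(\theta_{Z_{11}}\otimes1).
\]
This gives a web precomposed with $L(h'\otimes1_Z)$. All these morphisms lie in $S$.
\end{proof}

\begin{prop}[Closure]\label{closure}
If $F\in\sJ_0(XZ,YZ)$, then $\tr_Z(FL_{X,Z})\in\sJ_0(X,Y)$.
\end{prop}
\begin{proof}
We use induction on $|Z|$, the case $Z=\emptyset$ being trivial. If $Z=Z_1Z_2$ with both factors non-empty, then \eqref{L1} and Lemma~\ref{natural} give
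\[
\tr_Z(FL_{X,Z})=\tr_{Z_1}\bigl(\tr_{Z_2}(FL_{XZ_1,Z_2})L_{X,Z_1}\bigr),
\]
and we apply the induction hypothesis twice.

Let $Z=(t)$. We may assume $F=G'(e_{m,i}\otimes1_W)G$ with $m+i>N$, where $G$ and $G'$ have the forms in Lemma~\ref{last}.

\emph{Case 1: $G$ or $G'$ has the form} (A). Move the split or merge through $L$ and around the trace. This gives a trace over two strands, which we have just treated.

\emph{Case 2: $G$ or $G'$ has the form} (C). The morphism $e_{m,i}$ commutes with $1_m\otimes g$ and with all $L$'s, by Lemma~\ref{natural}. Together with $h$ it can be taken out of the trace.

\emph{Case 3: both have the form} (B), with data $\phi,h$ and $\phi',h'$. Put $\psi=\phi'e_{m,i}\phi L_{(m-t),Z}$. By \eqref{BL},
\[
FL_{X,Z}=(h'\otimes1_Z)(1\otimes c_{W,Z}^{-1})(\psi\otimes1_W)(1\otimes c_{W,Z})(h\otimes1_Z).
\]
After closing $Z$ the two crossings cancel, and the trace is $h'(\tr_Z\psi\otimes1_W)h$. All homogeneous components of $\tr_Z\psi\in\End_\sC((m-t))$ have degree at least $i+t$. So it is a combination of the $e_{m-t,j}$ with $j\ge i+t$. These lie in $\sJ_0$, because $(m-t)+j\ge m+i>N$.
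\end{proof}

\subsection{Straightening}

\begin{prop}\label{straight}
We have $\dim\sM(X,Y)\le d(X,Y)$.
\end{prop}
\begin{proof}
We may assume that $|X|=|Y|=n$ and that all parts are at most $N$. For a partition $\mu$ with $|\mu|\le n$, let $\sC_\mu\subset\sC(X,Y)$ be the image of $\Xi_{Z_\mu}$. These spaces span $\sC(X,Y)$, by Proposition~\ref{full} for the auxiliary pair; larger $\mu$ contribute nothing by Lemma~\ref{closing}. Let $Q_\mu$ be the image of $\sC_\mu$ modulo $\sJ$ and all $\sC_\lambda$ with $|\lambda|=|\mu|$ and $\lambda$ strictly dominating $\mu$. Then
\[
\dim\sM(X,Y)\le\sum_\mu\dim Q_\mu .
\]
Write $Z=Z_\mu$. If $\mu_1>b$, then $\theta_Z$ has the factor $\theta_{\mu_1}\in\sJ$, so $Q_\mu=0$ by Lemma~\ref{closing}. Let $\mu_1\le b$ and $\alpha=\mu^t$. We show that $\dim Q_\mu\le(Y\otimes X^*:\hat\alpha)$.

By (W2), the kernel of $\Phi$ in rank $N$ lies in $\sJ_0$: a strand of thickness $m>N$ can be braided to the left, where its identity is $e_{m,0}$. Proposition~\ref{closure} shows that $\Xi_Z$ maps this kernel into $\sJ_0$. By \eqref{bend}, $\Xi_Z$ therefore induces a surjection
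\[
\xi\colon\Hom_{U_k}(Z\otimes Z^*,Y\otimes X^*)\longrightarrow Q_\mu,
\]
whose source is formed \emph{in rank $N$}. Restricting to $\mathfrak{sl}_N$ does not change the source. It allows us to ignore factors $\Lambda^N$ and to identify $(\Lambda^r)^*$ with $\Lambda^{N-r}$. Then $Y\otimes X^*=\Lambda^\rho$ for some $\rho$, and
\[
Z\otimes Z^*=\Lambda^\nu,\qquad\nu=(\mu_p,\dots,\mu_1,N-\mu_1,\dots,N-\mu_p).
\]
The sequence $\nu$ is weakly increasing because $2\mu_1\le N$.

\emph{Claim: $\xi$ kills every map which factors through a ladder on $\Lambda^\nu$ moving $j>0$ units to the right.} A non-zero ladder within one half of $\nu$ has the form $h\otimes1$ or $1\otimes g^*$, for a web $h\colon Z\to Z'$ or $g\colon Z'\to Z$. The partition $\lambda$ obtained by sorting $Z'$ strictly dominates $\mu$. By the naturality of \eqref{bend}, our map is represented by a web $F'(1\otimes h)$ or $(1\otimes g)F'$. Moving $h$ or $g$ around the trace shows that $\Xi_Z$ sends this web into the image of $\Xi_{Z'}$. That image is $\sC_\lambda$, since $Z'\cong Z_\lambda$ via the braiding.

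For the ladder in the middle put $r=\mu_1$. It is the split of $\Lambda^r$ followed by a map $\Lambda^j\otimes(\Lambda^r)^*\to(\Lambda^{r-j})^*$. By adjunction and (W1), (W2), such maps form a one-dimensional space. So the ladder is a multiple of $(1\otimes\ev_{(j)}\otimes1)(\spl\otimes\mer^*)$. By \eqref{degenerate} and (W2), our map is represented by a degenerate web. Lemma~\ref{closing} for the auxiliary pair proves the claim.

Pad $\nu$ and $\rho$ with parts $0$ on the left and parts $N$ on the right until they have the same sum and the same length $l$. This creates no new non-zero ladders to the right. By (W2) and (W3), $\bigoplus_{\tau}\Hom(\Lambda^\nu,\Lambda^\tau)$ is a finite-dimensional module for the modified form of $U_q(\gl_l)$, generated by the identity of $\Lambda^\nu$. Here $\tau$ runs through the compositions of $|\nu|$ with $l$ parts, and labels the weight spaces.

The maps in the claim, for all targets $\tau$, span a submodule. The quotient is generated by a lowest weight vector of weight $\nu$, so it is a quotient of the Weyl module with that lowest weight \cite[\S31.2]{Lu}. Its $\rho$-weight space thus has dimension at most the Kostka number $K_{\nu^+,\rho}$, where $\nu^+$ is $\nu$ in decreasing order. By the dual Pieri rule,
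\[
K_{\nu^+,\rho}=(\Lambda^\rho:(\nu^+)^t)=(Y\otimes X^*:\hat\alpha).\qedhere
\]
\end{proof}

We can now prove the two remaining statements.

\begin{proof}[Proof of Theorem~\ref{main}]
Over a field with $u=v=0$, Propositions~\ref{full} and~\ref{straight} show that $\Phi'$ is injective of rank $d(X,Y)$ on $\sM(X,Y)$. Apply Lemma~\ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality} i)]
By Lemma~\ref{reduction} we may again work over a field with $u=v=0$. Let $X=(1^n)$. By Lemma~\ref{natural} there is a homomorphism $\He_n\to\End_\sC(X)$ sending $s_0$ to $\theta_1\otimes1$ and the $H_i$ to crossings. By Proposition~\ref{stable} it is onto, and its target has dimension $\sum_r\binom nr^2r!\,(n-r)!=2^nn!$. So it is an isomorphism. By Theorem~\ref{main} it remains to show that $\sJ(X,X)\subset J_n$.

Consider $G'(e_{m,i}\otimes1_W)G$ with $i>\min(b,N-m)$. By Proposition~\ref{stable} and (W1), $G$ is an element of $\He_n$ followed by the complete merge $X\to(m)W$. Likewise $G'$ is the complete split followed by an element of $\He_n$. Compute in the faithful representation for the auxiliary pair, using Lemma~\ref{functor}. The product lies in the ideal of $\He_n$ generated by $y_m$ times the $i$-th elementary symmetric polynomial in $L_1,\dots,L_m$. For $m\le N+1$ this element is a generator of $J_n$, up to sign. For larger $m$ it is a multiple of $y_{N+1}$.
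\end{proof}

\section{Application: the smallest coideal}\label{small}

Let $a=b=1$ and $B=B_1$, and let $k,q,u,v$ be arbitrary again.

\begin{defi}
The algebra $\TL(B_n)_{u,v}$ is generated by $s_0,U_1,\dots,U_{n-1}$. The $U_i$ satisfy the Temperley--Lieb relations with $U_i^2=-[2]U_i$, the element $s_0$ commutes with $U_i$ for $i\ge2$, and
\[
(s_0-u)(s_0-v)=0,\qquad U_1s_0U_1=-q^{-1}(u+v)U_1 .
\]
\end{defi}

\begin{koro}\label{TL}
For every $k$ we have $\TL(B_n)_{u,v}\cong\End_{U'_k}(V_k^{\otimes n})$ via $U_i\mapsto H_i-q^{-1}$. This algebra is free of rank $\binom{2n}n$.
\end{koro}
\begin{proof}
The ideal $J_n$ is generated by $y_3=-q^3(U_1U_2U_1-U_1)$, by $(L_1+L_2-u-v)y_2$ and by $(L_1L_2-uv)y_2$, as far as these are defined. The third element is $L_1$ times the second. Since $y_2=-qU_1$ and $(L_1+L_2)y_2=y_2s_0y_2$, the second gives the relation for $U_1s_0U_1$. Conversely, the relations of $\TL(B_n)_{u,v}$ imply those of $\He_n$. Hence $\TL(B_n)_{u,v}=\He_n/J_n$, and Theorem~\ref{duality} applies.
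\end{proof}

For the next statement let $(u,v)=(1,-1)$, so that $B=q^{-1}EK^{-1}+F$. The paper \cite{SW} works with $\mathfrak{sl}_2$ and also allows the one-dimensional module $k_{-1}$ on which $K=-1$. Let $\sM_\pm$ be the category of red and blue diagrams of \cite[Definition 4.9]{SW}, with coefficients in $k$. Let $\mathcal M_\pm$ have as objects the tensor products of $V$ and $k_{-1}$. Its morphisms are the linear maps which preserve the parity of the number of factors $V$ and commute with the $p_{j,m}(B)$ for $j$ of that parity.

\begin{koro}\label{SWall}
The functor $\sM_\pm\to\mathcal M_\pm$ of \cite[Theorem 4.11]{SW} is an equivalence of module categories for every commutative ring $k$ and every $q\in k^\times$.
\end{koro}
\begin{proof}
We use the reduction from \cite{SW}, which involves no division. Moving the blue strands to the wall and ending them there identifies each object with a red one. On representations these are isomorphisms of lattices commuting with $B$, hence with its divided powers. By the defining relations, conjugation with them turns each generator into a red diagram, up to sign.

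So it suffices to consider red diagrams from $r$ to $s$ strands. Both sides vanish if $r+s$ is odd. By \eqref{coprod} we may bend strands on the right, and assume $r=s=n$. The red diagrams are then spanned by the $\binom{2n}n$ reduced dotted diagrams \cite{Gr}. By Corollary~\ref{TL} and Theorem~\ref{main}, their images generate a free module of the same rank, namely $\End_{\mathcal M_\pm}(V^{\otimes n})$. Hence the images form a basis.
\end{proof}

\begin{beis}
The divided powers cannot be omitted. Let $k=\CC$, $(u,v)=(1,-1)$, and let $q$ be a primitive third root of unity. The eigenvectors of \cite[Theorem 2.6]{SW} still form a basis of $V^{\otimes3}$. The eigenvalues of $B$ are $0,1,-1$, with multiplicities $2,3,3$. So the centralizer of $B$ alone has dimension $22$, whereas $\binom63=20$.
\end{beis}

Finally let $u,v$ be arbitrary. A \emph{type $B_n$ Jones--Wenzl projector} for $u$ is an element $b_n\in\TL(B_n)_{u,v}$ with
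\[
s_0b_n=ub_n=b_ns_0,\qquad U_ib_n=0=b_nU_i,
\]
on which the character $s_0\mapsto u$, $U_i\mapsto0$ takes the value $1$. It is idempotent and unique if it exists. Over $\CC(q)$ with $(u,v)=(1,-1)$ it is the dominant projector of \cite[\S5]{SW}.

\begin{koro}[Existence of projectors]
The projector $b_n$ exists over $k$ if and only if $\prod_{j=0}^{n-1}(uq^{-j}-vq^j)$ is a unit.
\end{koro}
\begin{proof}
Put $w=\bigotimes_{j=0}^{n-1}(x_1-vq^jx_2)$ and $\omega=\bigotimes_{j=0}^{n-1}(uq^{-j}x_1^*+x_2^*)$. Then $\omega(w)$ is the product in the statement. The vector $w$ satisfies $s_0w=uw$ and $U_iw=0$. These equations determine a vector from its coefficient at $x_1^{\otimes n}$, so their solutions are the multiples of $w$. In the same way, the covectors with these properties are the multiples of $\omega$.

If $b_n$ exists, it therefore acts as $\gamma\,w\omega$ for some $\gamma\in k$, and $b_nw=w$ gives $\gamma\,\omega(w)=1$. Conversely, over $\K$ the element $B$ preserves the lines spanned by $w$ and $\omega$. The two eigenvalues agree because $\omega(w)\ne0$ in $\K$. So the rank one operator $w\omega$ is $U'_\A$-linear. If $\omega(w)$ is a unit in $k$, then Corollary~\ref{TL} gives $b_n=w\omega/\omega(w)$.
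\end{proof}

\begin{thebibliography}{BKLW}
\bibitem[AST]{AST} H.~H. Andersen, C. Stroppel, D. Tubbenhauer, \emph{Cellular structures using $U_q$-tilting modules}, Pacific J. Math. 292 (2018).
\bibitem[AK]{AK} S. Ariki, K. Koike, \emph{A Hecke algebra of $(\Z/r\Z)\wr S_n$ and construction of its irreducible representations}, Adv. Math. 106 (1994).
\bibitem[BKLW]{BKLW} H. Bao, J. Kujawa, Y. Li, W. Wang, \emph{Geometric Schur duality of classical type}, Transform. Groups 23 (2018).
\bibitem[BS]{BS} H. Bao, J. Song, \emph{Coordinate rings on symmetric spaces}, preprint (2024).
\bibitem[BW1]{BW1} H. Bao, W. Wang, \emph{A new approach to Kazhdan--Lusztig theory of type $B$ via quantum symmetric pairs}, Ast\'erisque 402 (2018).
\bibitem[BW2]{BW2} H. Bao, W. Wang, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. 213 (2018).
\bibitem[BWW]{BWW} H. Bao, W. Wang, H. Watanabe, \emph{Multiparameter quantum Schur duality of type $B$}, Proc. Amer. Math. Soc. 146 (2018).
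\bibitem[BLM]{BLM} A. Beilinson, G. Lusztig, R. MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. 61 (1990).
\bibitem[BeW]{BeW} C. Berman, W. Wang, \emph{Formulae of $\imath$-divided powers in $U_q(\mathfrak{sl}_2)$}, J. Pure Appl. Algebra 222 (2018).
\bibitem[Br]{Br} J. Brundan, \emph{The $q$-Schur category and polynomial tilting modules for quantum $GL_n$}, arXiv:2407.07228.
\bibitem[BK]{BK} J. Brundan, A. Kleshchev, \emph{Schur--Weyl duality for higher levels}, Selecta Math. 14 (2008).
\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer, S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014).
\bibitem[tDH]{tDH} T. tom Dieck, R. H\"aring-Oldenburg, \emph{Quantum groups and cylinder braiding}, Forum Math. 10 (1998).
\bibitem[Do1]{Do1} S. Donkin, \emph{The normality of closures of conjugacy classes of matrices}, Invent. Math. 101 (1990).
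\bibitem[Do2]{Do2} S. Donkin, \emph{The $q$-Schur algebra}, Cambridge University Press, 1998.
\bibitem[DP]{DP} J. Du, B. Parshall, \emph{Monomial bases for $q$-Schur algebras}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem[ES]{ES} M. Ehrig, C. Stroppel, \emph{Nazarov--Wenzl algebras, coideal subalgebras and categorified skew Howe duality}, Adv. Math. 331 (2018).
\bibitem[GW]{GW} R. Goodman, N. Wallach, \emph{Symmetry, representations, and invariants}, Springer, 2009.
\bibitem[Gr]{Gr} R.~M. Green, \emph{Generalized Temperley--Lieb algebras and decorated tangles}, J. Knot Theory Ramifications 7 (1998).
\bibitem[Ko]{Ko} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014).
\bibitem[LNX]{LNX} C.-J. Lai, D. Nakano, Z. Xiang, \emph{On $q$-Schur algebras corresponding to Hecke algebras of type $B$}, arXiv:1902.07682.
\bibitem[Le]{Le} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra 220 (1999).
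\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[NRG]{NRG} A. Nichols, V. Rittenberg, J. de Gier, \emph{One-boundary Temperley--Lieb algebras in the XXZ and loop models}, arXiv:cond-mat/0411512.
\bibitem[SSW]{SSW} Y. Shen, L. Song, W. Wang, \emph{Affine and cyclotomic $q$-Schur categories via webs}, arXiv:2504.10270.
\bibitem[ShW]{ShW} Y. Shen, W. Wang, \emph{$\imath$Schur duality and Kazhdan--Lusztig basis expanded}, arXiv:2108.00630.
\bibitem[SoW]{SoW} L. Song, W. Wang, \emph{Affine and cyclotomic webs}, arXiv:2406.13172.
\bibitem[St]{St} E. Strickland, \emph{On the variety of projectors}, J. Algebra 106 (1987).
\bibitem[SW]{SW} C. Stroppel, Z. Wojciechowski, \emph{Diagrammatics for the smallest quantum coideal and Jones--Wenzl projectors}, arXiv:2406.12132.
\bibitem[Swa]{Sw} R.~G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978).
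\bibitem[Wa]{Wa} L. Wang, \emph{Webs and finite dimensional representation theory for quantum symmetric pairs}, arXiv:2610.08057.
\end{thebibliography}
\end{document}
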